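\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\NCC}{\textup{\textsf{NCC}}}
\newcommand{\NIN}{\textup{\textsf{NIN}}}
\newcommand{\ZF}{\textup{\textsf{ZF}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\Su}{\textup{\textsf{S}}^{2}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}
\title[Numerical choice and the uncountability of the reals]{Numerical choice, compactness, and the uncountability of the reals\\ in Kleene's computability theory}
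\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial realiser for the choice principle $\NCC$ selects a number for which a real witness exists, without revealing the witness. Normann and Sanders conjectured that such realisers cannot compute finite sub-coverings of uncountable coverings of Cantor space. We prove that the uniform version of this conjecture holds after adding continuum many Cohen reals to any model of $\ZFC$. Hence no algorithm provably performs this task. The result covers all of Kleene's schemes S1-S9, with arbitrarily nested oracle calls and with the quantifier $\exists^{2}$. It already applies to the much easier task of finding two reals on which a given $Y:\N^{\N}\to\N$ agrees. By contrast, with the Suslin functional in place of $\exists^{2}$, partial realisers for $\NCC$ solve \emph{every} arithmetical third-order search problem that $\ZFC$ proves solvable.
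\end{abstract}
\maketitle

\section{Introduction}
\subsection{Short summary}
Normann and Sanders show in \cite{AC} that many uses of countable choice in higher-order Reverse Mathematics can be replaced by $\NCC$, a principle provable in $\ZF$ that chooses numbers rather than reals. This paper concerns the computational side of that replacement: can an algorithm that chooses numbers \emph{find} the reals claimed to exist by basic theorems of analysis? For provably correct algorithms, we obtain a sharp answer. Given the Suslin functional, it can do so for all the theorems in a large class. Given only $\exists^{2}$, it cannot even do so for the uncountability of the reals.

\subsection{Overview}
We recall the problem in Section \ref{prob}, state our results in Section \ref{resu}, and discuss earlier work in Section \ref{earl}.

\subsubsection{Choosing numbers versus choosing reals}\label{prob}
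A \emph{partial $\NCC$-realiser} is a partial functional $\zeta$ such that, for total $Z$,
\[
(\forall n)(\exists m)(\exists f\in 2^{\N})(Z(n,m,f)=0)\ \to\ (\forall n)(\exists f\in 2^{\N})(Z(n,\zeta(Z)(n),f)=0).
\]
We consider three tasks, the first two of which are taken from \cite{AC}.
\begin{itemize}
\item[(A)] Given $F:2^{\N}\to\N$, find $f_{1},\dots,f_{k}$ with $2^{\N}=\bigcup_{i\leq k}[\overline{f_{i}}F(f_{i})]$.
\item[(B)] Given $F$, find only a number $k$ for which such $f_{1},\dots,f_{k}$ exist.
\item[(N)] Given $Y:\N^{\N}\to\N$, find $x\neq x'$ with $Y(x)=Y(x')$.
\end{itemize}
Functionals performing these tasks are called \emph{$\Theta$-functionals}, \emph{Pincherle realisers}, and \emph{$\NIN$-realisers}. By \cite[\S4.3.1]{AC}, one algorithm performs (B) from any partial $\NCC$-realiser. It is conjectured there that these realisers cannot perform (A).

\subsubsection{Main results}\label{resu}
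Let $\CC$ be the forcing that adds $\cont=2^{\aleph_{0}}$ Cohen reals. An \emph{algorithm} is a Kleene index together with a real parameter. Thus, algorithms that use $\exists^{2}$ have access to any Borel functional.

\begin{thm}\label{main}
The following holds in every $\CC$-generic extension. Suppose that an algorithm computes a sequence of reals $(x_{i})_{i\in\N}$ from $Y$, $\zeta$, and $\exists^{2}$, for every $Y:\N^{\N}\to\N$ and every partial $\NCC$-realiser $\zeta$. Then for some $Y$ and $\zeta$, the functional $Y$ is injective on $\{x_{i}:i\in\N\}$.
\end{thm}

\begin{cor}\label{maincor}
In every $\CC$-generic extension, no algorithm performs \textup{(N)} or \textup{(A)} from $\exists^{2}$ and an arbitrary partial $\NCC$-realiser. The same holds if \textup{(A)} only asks to cover a set of measure greater than $1/2$. In particular, if $\ZFC$ is consistent, it does not prove that such an algorithm exists.
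\end{cor}
\begin{proof}
The case of (N) is immediate. For (A), use $F=Y+2$. If $Y$ is injective on the output, the associated neighbourhoods have total measure at most $\sum_{n}2^{-n-2}=1/2$.
\end{proof}

The picture changes completely for the Suslin functional $\Su$, which decides well-foundedness. A \emph{search problem} is a formula $A(Y,x)$ that is arithmetical in the sequence of reals $x=(x_{i})_{i\in\N}$ and in the sequence $(Y(x_{i}))_{i\in\N}$. Both (A) and (N) are examples.

\begin{thm}\label{suslin}
If $\ZFC$ proves $(\forall Y)(\exists x)A(Y,x)$ for a search problem $A$, then one algorithm computes such an $x$ from $Y$, $\Su$, and any partial $\NCC$-realiser, provably in $\ZFC$.
\end{thm}

Corollary \ref{maincor} falls short of the strongest reading of the conjecture in two ways. It concerns algorithms that work for all realisers, as the reductions in \cite{AC} do, and does not provide one realiser that defeats all algorithms. Moreover, it does not exclude that in some other model of $\ZFC$ an algorithm works, and then stops terminating when Cohen reals are added.

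\subsubsection{Earlier work}\label{earl}
Normann and Sanders prove that no type two functional computes a $\Theta$-functional (\cite{unc}) or a $\NIN$-realiser (\cite{nin}). For the latter, they let $Y(x)$ be an index of $x$, obtained by Gandy selection. The same idea shows that strong choice axioms do not prove the uncountability of the reals (\cite{NS26}). We borrow the idea of labelling a real by the way it was found. However, Gandy selection is not available for our type three oracles. A functional that chooses \emph{reals} trivially performs (N), so the results of \cite{NS26} do not settle our question either.

\smallskip

On the positive side, Normann computes non-monotone induction, and hence a $\Theta$-functional, from $\Su$ and any Pincherle realiser (\cite[\S6]{ind}). Theorem \ref{suslin} extends the consequence for $\NCC$-realisers to all provably solvable search problems.

\smallskip

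Finally, our proof draws on model-theoretic forcing and the quantifier `there are uncountably many' (\cite{keisQ,keisF}), and on Cohen-style symmetry arguments. The dichotomy between splitting and being determined is inspired by Harrington's proof of Silver's theorem. The amalgamation of mutually generic copies is inspired by balanced forcing (\cite{LZ}).

\section{Preliminaries}
We describe computations in Section \ref{trees} and introduce the notion of level in Section \ref{levels}. We assume familiarity with forcing and with S1-S9 (see \cite{kleene,LN}). Elements of $\N^{\N}$ are called reals.

\smallskip

Until the end of Section \ref{ver}, we fix an algorithm as in Theorem \ref{main}. Its real parameter lies in an extension by one Cohen real, over which the final model is still a $\CC$-extension. We may therefore assume that the parameter is in the ground model $V$. Since $\CC$ is homogeneous, the algorithm terminates on all inputs in \emph{every} $\CC$-extension, and it suffices to find the required $Y$ and $\zeta$ in \emph{one} of them.

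\subsection{Computation trees}\label{trees}
A number $m$ is \emph{valid} for $Z:\N\times\N^{\N}\to\N$ if $Z(m,f)=0$ for some $f$. A \emph{selector} $t$ assigns a valid number to every $Z$ that has one. It yields the partial $\NCC$-realiser $\zeta(Z)(n)=t(\lambda(m,f).Z(n,m,\min(f,1)))$. We substitute this realiser into our algorithm and consider the single computation $\exists^{2}(\lambda i.Y(x_{i}))$, called the \emph{root}.

\smallskip

Subcomputations of the root are addressed by \emph{positions}, which are finite sequences of numbers and reals. By inspection of S1-S9, the numbers in a position $p$ determine which of the following kinds it has.
\begin{itemize}
\item A \emph{leaf}. Its value is determined by finitely many values of the reals in $p$.
\item A \emph{composition}. We evaluate $p*0$, obtain $k$, and return the value of $p*(1,k)$. This covers S4-S6 and S9.
\item An \emph{$\exists^{2}$-call} or a \emph{$Y$-call}. The values of the children $p*n$ form a real, the \emph{query}, to which the oracle is applied.
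\item A \emph{$\zeta$-call}. The values of the children $p*(m,f)$ form the \emph{argument} $Z_{p}$, and the value is $t(Z_{p})$.
\end{itemize}
A \emph{run} is a partial assignment of values to positions, with domain closed under initial segments, that is locally correct in the following sense. Leaves have their correct values. A composition has exactly the two children above in the domain, and has the value of the second. All children of $\exists^{2}$-calls and $Y$-calls are in the domain, and $\exists^{2}$ is evaluated correctly. For a $\zeta$-call with value $v$, the children in the domain form a partial function, its \emph{table}, which has a zero of the form $(v,f)$.

\begin{lemma}\label{follow}
Consider a run and a pair $(Y,t)$ for which the root terminates. Suppose that $Y$ agrees with all $Y$-calls of the run. Suppose also that $t(Z_{p})=v$ whenever $p$ is a $\zeta$-call of the run with value $v$, $p$ occurs in the computation, and $Z_{p}$ extends the table of $p$. Then the run is part of the computation.
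\end{lemma}
\begin{proof}
By induction on the well-founded computation, the values agree at all common positions. By induction on length, every position of the run then occurs in the computation.
\end{proof}
The lemma and its proof are unchanged if the reals in the positions of the run are given by terms.

\begin{lemma}\label{bound}
There is $\alpha<\omega_{1}$ such that in every $\CC$-extension, the computation tree of the root has rank below $\alpha$ for all $Y$ and $t$.
\end{lemma}
\begin{proof}
Work in a $\CC$-extension. Call a countable run \emph{consistent} if $Y$-calls with different values have different queries, and $\zeta$-calls with different values have incompatible tables. Given such a run, let $t(Z)=v$ if $Z$ extends the table of a call with value $v$, and let $t(Z)$ be the least valid number otherwise. Lemma \ref{follow} shows that the domain of the run is well-founded. Consistent runs have an analytic set of codes, so their ranks are below some $\alpha<\omega_{1}$ by $\Sigma^{1}_{1}$-boundedness.

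A computation tree of rank at least $\alpha$ has a countable subtree of rank at least $\alpha$. Closing off under witnesses extends this subtree to a consistent run, a contradiction. By homogeneity, one $\alpha$ works in all $\CC$-extensions.
\end{proof}
We fix such an $\alpha$ from now on.

\subsection{Cohen forcing and levels}\label{levels}
First of all, let $X$ be the set of triples $(\beta,\delta,n)$ with $-1\leq\beta<\delta<\omega_{1}$ and $n\in\N$. Such a triple is an \emph{index} of \emph{sort} $\beta$ in the \emph{block} $R_{\delta}$. All permutations of indices are assumed to preserve sorts.

\smallskip

A poset is \emph{thin} if it is the union of a continuous increasing $\omega_{1}$-chain of countable regular suborders. The product of a thin poset with the forcing for $\aleph_{1}$ Cohen reals is equivalent to the latter forcing (see \cite{kop,BJZ}). A \emph{cube} is a poset $\EE\times\Fn(B,2)$, where $\EE$ is a finite support product of at most $\cont$ thin posets and $B$ is a set of at most $\cont$ \emph{bits}. Each bit $b$ has a \emph{rank} below $\alpha$ and a countable \emph{support} $\supp(b)\subseteq X$. Cubes are ccc, and they are equivalent to $\CC$ when $|B|=\cont$.

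\smallskip

Secondly, a \emph{flip} is a finite set $g$ of bits. It acts on the cube by reversing the values of these bits, so that $V[gG]=V[G]$ for generic $G$.

\begin{defi}
A set $Z=\dot Z^{G}$ has \emph{level at most $\eta$} if there is a countable $E\subseteq X$ such that $\dot Z^{gG}=Z$ whenever all bits of $g$ have rank at least $\eta$ and support not contained in $E$. The least such $\eta\leq\alpha$ is denoted $\lev(Z)$.
\end{defi}
We may take $E\in V$ by ccc. A condition mentions only finitely many bits, so the level does not depend on the name. It is also unchanged by flipping $G$ and by adding further factors to the cube. If a set of reals $P$ is invariant under flips, then $\lev(Z\res P)\leq\lev(Z)$, where $Z\res P$ abbreviates $Z\res(\N\times P)$.

\smallskip

A name $t$ for a selector, possibly partial, is \emph{stratified} if $t^{gG}(Z)\simeq t^{G}(Z)$ whenever all bits of $g$ have rank above $\lev(Z)$. We write $t\equiv_{\eta}t'$ if $t$ and $t'$ agree on all $Z$ of level below $\eta$.

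\begin{lemma}\label{top}
Let $Y$ be invariant under flips, let $t$ be stratified, and let $t'\equiv_{\alpha}t$, in a cube equivalent to $\CC$. Then $(Y,t)$ and $(Y,t')$ yield the same computation.
\end{lemma}
\begin{proof}
We show the following by induction on the rank $\eta$ of $p$ in the computation for $t$. The subcomputation at $p$ is unchanged when $t$ is flipped at bits of rank above $\eta$, and $\lev(Z_{p})\leq\eta$ if $p$ is a $\zeta$-call. Indeed, the reals in $p$ depend on only countably many bits. By the induction hypothesis, flipping other bits of rank at least $\eta$ does not change the values of the children. Thus $\lev(Z_{p})\leq\eta$, and the first claim follows by stratification. By Lemma \ref{bound}, all arguments have level below $\alpha$.
\end{proof}

\section{Hiding the witnesses}\label{con}
\subsection{Introduction}
Every $Y$ has collisions, and an algorithm may make calls whose only witnesses are collisions. We must supply such witnesses without allowing the algorithm to single one out. We therefore add $\aleph_{1}$ generic copies of a fragment of a computation, in a symmetric way. Whenever a real of $V$ gets singled out, we give it a fresh value of $Y$.

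\smallskip

The obstacle is extensionality: two copies may demand different answers for the same argument. We remove such conflicts level by level. Either a call can be made to depend on a private bit of its copy, which excludes a conflict, or we fix its answer once and for all. Each of these problems needs attention only once, and this is why countably many values of $Y$ suffice.

\smallskip

The construction is a recursion in $V$ on $\xi<\omega_{1}$, called \emph{time}. Sections \ref{bases}-\ref{copies} describe the situation at time $\xi$, and Section \ref{rec} gives the recursion step.

\subsection{Bases and systems}\label{bases}
Let $X_{\xi}$ be the set of indices of sort below $\xi$. Those in $R_{<\xi}=\bigcup_{\delta<\xi}R_{\delta}$ are \emph{settled}, and the others are \emph{free}. For $S\subseteq X_{\xi}$, let $\Gamma_{S}$ be the group of permutations of $X_{\xi}$ that fix $S$ pointwise.

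\smallskip

At time $\xi$, some $\beta<\xi$ have been declared \emph{stages}. For each stage $\beta$, each index $w$ of sort $\beta$ labels a \emph{copy}, which is added by its own cube. The \emph{base} $\PP_{\xi}$ is the finite support product of these cubes, with generic $G_{\xi}$. Copies are defined in Section \ref{copies}, and the recursion will maintain the following properties.
\begin{itemize}
\item[(B1)] A copy $w$ of sort $\beta$ has a flip-invariant set $P_{w}\supseteq P_{<\beta}$ of reals, named by \emph{base terms}. Here $P_{<\beta}$ is the union of these sets over copies of sort below $\beta$.
\item[(B2)] A copy $w$ has a set of pairs $(z,m)$, named by terms, where $z:\N\times P_{w}\to\N$ has a zero $(m,f)$. It \emph{claims $Z$ with value $m$} if $(Z\res P_{w},m)$ is such a pair. There is at most one such $m$, and claims on $Z$ are unaffected by flipping bits of rank above $\lev(Z\res P_{w})$.
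\item[(B3)] There is a countable set $D_{\xi}\in V$ of reals and a flip-invariant function $Y_{\xi}$, defined on $D_{\xi}$ and on all reals of $V[G_{\xi}]\setminus V$. Its restriction to $D_{\xi}$ is injective and lies in $V$. Moreover, $Y_{\delta}\subseteq Y_{\xi}$ for $\delta<\xi$.
\item[(B4)] Conditions and terms are hereditarily finite sets over $X_{\xi}$ and the ordinals up to $\max(\alpha,\xi)$. Every permutation that maps each settled block onto itself acts on $\PP_{\xi}$ and respects all of the above.
\end{itemize}

The base prescribes some values of a selector, as follows.
\begin{defi}
Let $\beta\leq\xi$, and let $Z$ lie in an extension by a cube with factor $\PP_{\xi}$. Let $K_{\beta}(Z)$ be the set of copies $w\in X_{\beta}\setminus R_{<\beta}$ such that $w$ claims $Z$ and only countably many copies of the same sort claim $Z$. \emph{Attempt $\beta$ succeeds} if $K_{\beta}(Z)$ is finite and $Z\res P_{<\beta}$ has a zero.

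If $K_{\beta}(Z)\neq\emptyset$, the \emph{value} of the attempt is the least value claimed by a member of $K_{\beta}(Z)$ of largest sort. Otherwise it is the least $m$ such that $Z\res P_{<\beta}$ has a zero $(m,f)$. Let $\rho_{\xi}(Z)$ be the value of the first successful attempt $\beta\leq\xi$, if there is one.
\end{defi}
Thus $\rho_{\xi}$ is a stratified partial selector. It depends only on $Z\res P_{<\xi}$, and it extends $\rho_{\delta}$ for $\delta<\xi$.

\smallskip

For $\beta<\xi$, let $L_{\beta}$ be first-order logic with the quantifier $Q$ (`there are uncountably many'), interpreted in the hereditarily finite sets over $X_{\beta+1}$ and the ordinals up to $\max(\alpha,\beta)$, with parameters. It has predicates for the sorts, the blocks up to $R_{\beta}$, the terms in (B1) and (B2) for copies of sort at most $\beta$, and the values of the pairs in (B2). A final predicate gives the values of an unknown $Z$ at these base terms. The outcome of attempt $\beta$ is expressible in $L_{\beta}$, and so is `$w\in K_{\xi}(Z)$' for a given $w$ of sort $\beta$. An \emph{$L$-sentence} is a sentence of some $L_{\beta}$ with $\beta<\xi$.

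\begin{defi}
A \emph{system} at time $\xi$ consists of a cube $\PP_{\xi}\times\EE\times\Fn(B,2)$, a countable $S$ with $R_{<\xi}\subseteq S\subseteq X_{\xi}$, a rank-preserving action of $\Gamma_{S}$ on $\EE$ and $B$, and a name $Y$, as follows.
\begin{itemize}
\item[(S1)] For $b\in B$, we have $\supp(b)\subseteq X_{\xi}$ and $\supp(\pi b)=\pi\supp(b)$. Also, $\pi b=b$ if and only if $\pi$ fixes $\supp(b)$ pointwise. For each rank and each injective finite tuple $u$ from $X_{\xi}$, there are $\cont$ \emph{spare bits} of that rank with support $u$.
\item[(S2)] Each $\tau\in\EE$ has a countable set $\supp(\tau)\subseteq X_{\xi}$ whose pointwise stabiliser fixes $\tau$. If $\pi$ fixes, or moves out of $\supp(\tau)$, each element of $\supp(\tau)$, then $\tau$ and $\pi\tau$ are compatible.
\item[(S3)] The name $Y$ denotes a total extension of $Y_{\xi}$, and is invariant under $\Gamma_{S}$ and under flips.
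\end{itemize}
A \emph{world} of the system is a stratified name for a selector that extends $\rho_{\xi}$.
\end{defi}
Systems exist, and each has a world: extend $Y_{\xi}$ by $0$ and $\rho_{\xi}$ by the least valid number. The spare bits make the cube equivalent to $\CC$, so \emph{the root terminates in every world}. We may always enlarge $S$.

\begin{rem}\label{restrict}
A system at time $\xi$ is also a system at any time $\delta<\xi$, and its worlds remain worlds. Indeed, move the copies of sort at least $\delta$ into $\EE$ and $B$. For each sort in $[\delta,\xi)$, fix a bijection between its free indices and the free indices of sort $-1$, which we call their \emph{partners}. Let permutations of $X_{\delta}$ act on these sorts through the bijections. In $S$ and in all supports, replace the free indices of these sorts by their partners and delete the settled ones. This does not change levels.

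For (S2), a permutation as in that item either moves a copy to a factor not used by $\tau$, or fixes it. In the latter case Lemma \ref{amal} below applies, at the earlier time when the copy was created. The bijections can be chosen so that the partners of a given countable set avoid a given finite set.
\end{rem}

\subsection{Diagrams}
We now introduce finite descriptions of systems. A \emph{reservoir} is a countable set $R$ of free indices containing infinitely many of each sort below $\xi$. The block $R_{\xi}$ is an example, and any two reservoirs are conjugate under $\Gamma_{R_{<\xi}}$. Fix a reservoir $R$.

\smallskip

For each injective finite tuple $u$ of free indices outside $R$, we take countably infinitely many \emph{point symbols}, \emph{world symbols}, and \emph{bit symbols} of each rank, all with \emph{arguments} $u$. Let $t_{0}$ be a fixed world symbol without arguments. A \emph{point term} is a base term or an expression $g\cdot y$, where $y$ is a point symbol and $g$ is a finite set of bit symbols and bits of $\PP_{\xi}$. A \emph{node} is a pair $c=(t,p)$ of a world symbol and a position with point terms in place of reals.

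\smallskip

A \emph{guard} $\sigma$ is a condition of $\PP_{\xi}$ together with an assignment of $0$ or $1$ to finitely many bit symbols. A \emph{fact} is a pair $(\sigma,A)$, where $A$ has one of the forms
\[
y(n)=k,\qquad c\dn v,\qquad \psi(Z_{c}),\qquad t\equiv_{\eta}t'\quad(\eta\leq\alpha).
\]
In the last case $\sigma$ must be trivial. The statement $(t,p)\dn v$ means that $p$ occurs in the computation for $(Y,t)$ and has value $v$. The statement $\psi(Z_{c})$ means that the $\zeta$-call $c$ occurs and its argument satisfies the $L$-sentence $\psi$. We write $\ind(\cdot)$ for the finite set of indices that occur hereditarily in an object.

\begin{defi}
A \emph{realisation} of a finite set $\varphi$ of facts consists of a system, a condition $\tau\in\EE$, and an interpretation of the symbols of $\varphi$, as follows.
\begin{enumerate}
\item An index of $\varphi$ lies in $S$ if and only if it lies in $R\cup R_{<\xi}$.
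\item A point symbol or world symbol with arguments $u$ denotes a $\Gamma_{S\cup u}$-invariant name for a real, or a $\Gamma_{S\cup u}$-invariant world, respectively.
\item Bit symbols denote pairwise disjoint finite non-empty subsets of $B$. For a symbol with arguments $u$, each member $b$ has the rank of the symbol and satisfies $\supp(b)\setminus S=u$. Let $\sigma^{*}$ and $g^{*}$ arise by replacing each symbol by all the bits it denotes. Then $g\cdot y$ denotes the value of $y$ at $g^{*}G$.
\item For each $(\sigma,A)\in\varphi$, the condition $(\sigma^{*},\tau)$ forces $A$.
\end{enumerate}
A \emph{diagram} is a finite set of facts that has a realisation. For $\gamma\leq\alpha$, let $\QQ_{\xi}(\gamma,R)$ be the set of diagrams that contain $t\equiv_{\gamma}t_{0}$ for each of their world symbols $t$, ordered by reverse inclusion.
\end{defi}
A realisation is \emph{normal} if $S=R\cup R_{<\xi}$ and $\supp(\tau)\subseteq S\cup\ind(\varphi)$. Any realisation becomes normal after enlarging $S$ and applying a permutation that fixes $R_{<\xi}\cup\ind(\varphi)$. A normal realisation can interpret any further symbol: use a spare bit, a constant real, or the world denoted by $t_{0}$.

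\smallskip

When we write a pair $(\varphi,\sigma)$, we assume that the guard $\sigma$ assigns every bit symbol of $\varphi$. A statement \emph{holds in a realisation} of the pair if $(\sigma^{*},\tau)$ forces it. The next lemma says that whatever can happen in a realisation can be recorded.

\begin{lemma}\label{record}
Take a normal realisation of $(\varphi,\sigma)$, a condition $q\leq(\sigma^{*},\tau)$, finitely many further bits and names for reals, and a finite $F\subseteq X_{\xi}$. We can introduce symbols for these objects and find $\sigma'\leq\sigma$ with the following property. Any finitely many statements, each forced by some $h^{*}q$, can be added to $\varphi$ with the respective guards $h\sigma'$, and the result is a diagram. An index in $F\setminus S$ that lies in the support of a new object is an argument of its symbol.
\end{lemma}
\begin{proof}
Enlarge $F$ to contain the indices of $\varphi$, of $\sigma$, of the $\PP_{\xi}$-part of $q$, and of the statements. Names for reals have countable supports by ccc. Give each new name, each new bit of $B$, and each unnamed bit of $B$ in $q$ a new symbol, whose arguments are the members of its support in $F\setminus S$. Add to $S$ the members of these supports that lie outside $F$. Then $q=(\sigma'^{*},\tau')$ for some guard $\sigma'\leq\sigma$ and some $\tau'\leq\tau$, and items (1)-(4) hold with $\tau'$.
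\end{proof}

\begin{lemma}\label{amal}
Let $\varphi\in\QQ_{\xi}(\gamma,R)$. Suppose that $\pi\in\Gamma_{R\cup R_{<\xi}}$ fixes, or moves out of $\ind(\varphi)$, each index of $\varphi$. Then $\varphi$ and $\pi\varphi$ are compatible. Consequently, $\QQ_{\xi}(\gamma,R)$ is thin.
\end{lemma}
\begin{proof}
Take a normal realisation of $\varphi$, and interpret the symbols of $\pi\varphi$ by translation. Shared symbols have fixed arguments, so they keep their meaning. Distinct bit symbols denote disjoint sets by (S1), and $\tau$ and $\pi\tau$ are compatible by (S2). This realises $\varphi\cup\pi\varphi$.

Now let $D\supseteq R\cup R_{<\xi}$ be countable, with infinitely many further indices of each sort. We show that the countably many diagrams with indices in $D$ form a regular suborder. The union of two compatible diagrams is a diagram, so compatibility is absolute. Given $\varphi$, move its indices outside $D$ to unused indices of $D\setminus(R\cup R_{<\xi})$, obtaining $\tilde\varphi$. Any $\psi\supseteq\tilde\varphi$ with indices in $D$ has a translate as in the first part that contains $\varphi$. Hence $\psi$ is compatible with $\varphi$.
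\end{proof}

\subsection{Copies}\label{copies}
A \emph{copy of type $(\gamma,R)$}, created at time $\xi$, is added by the product of $\QQ_{\xi}(\gamma,R)$ with one bit for each bit symbol. The support of such a bit consists of the arguments of the symbol and the indices in the label of the copy.

\smallskip

Let $G$ be generic for the base and the copy. A fact is \emph{active} at $G$ if it belongs to a diagram in $G$ and its guard is in $G$. Let $\equiv_{\eta}$ be the equivalence relation on world symbols generated by the active facts $t\equiv_{\mu}t'$ with $\mu\geq\eta$.

\begin{lemma}\label{gen}
A copy has the following properties.
\begin{enumerate}
\item[(a)] The active facts assign a real to each point term, and these reals form a flip-invariant set $P$. For each world symbol, the active facts form a run that contains the root and whose tables are defined at all point terms.
\item[(b)] For an active $\zeta$-call $c$, a fact $\psi(Z_{c})$ is active if and only if the table of $c$ satisfies $\psi$.
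\item[(c)] If $\rho_{\xi}$ is defined on the table of an active $\zeta$-call, it returns the value of that call.
\item[(d)] Let $t\equiv_{\lambda+1}t'$, and let all bits of $g$ have rank above $\lambda$. Suppose that a $\zeta$-call $c$ of $t$ active at $G$ and a $\zeta$-call $c'$ of $t'$ active at $gG$ have the same table $z:\N\times P\to\N$, with $\lev(z)\leq\lambda$. Then they have the same value.
\item[(e)] Two $Y$-calls that are active at flips of $G$ and have the same query have the same value. If $(\varphi,\sigma)$ forces the query of an active $Y$-call to equal a $\PP_{\xi}$-name $\dot x$, then this equality holds in every normal realisation in which the call occurs. Hence the $Y$-calls agree with $Y_{\xi}$ on its domain.
\end{enumerate}
\end{lemma}
\begin{proof}
Any finitely many active facts hold together in one realisation, so they do not contradict each other. All density arguments below use a normal realisation and Lemma \ref{record}.

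For (a), we can record the value of the root and any value of a point. Once a node is recorded, we can record its parent and any required child. We can also record the data that determine a leaf, a zero of the query of an $\exists^{2}$-call that reports one, and a witness for the value of a $\zeta$-call. Local correctness follows. The terms $g\cdot y$ make $P$ invariant under flips.

For (b), one of $\psi$ and $\neg\psi$ is active by density. We show by induction on $\psi$ that the active one is true. Atomic sentences are decided by the base or by (a), and connectives are clear. For an active $\exists x\,\chi$ we can record a witness. For an active $\neg\exists x\,\chi$, no instance of $\chi$ is active. For an active $Qx\,\chi$ we can record a witness outside any countable set in $V$, which suffices by ccc.

Finally, let a fact $\neg Qx\,\chi$ be active, and let $A$ be its set of indices. Suppose that $\chi(a)$ is active, where $a$ involves an index outside $R\cup R_{<\xi}\cup A$. In a normal realisation, some $q$ forces both facts. Choose permutations $\pi_{\iota}\in\Gamma_{S\cup A}$, for $\iota<\omega_{1}$, with the $\pi_{\iota}a$ distinct. By ccc, some generic contains $\pi_{\iota}q$ for uncountably many $\iota$. There both $Qx\,\chi$ and its negation hold, which is absurd. Hence only countably many instances of $\chi$ are active.

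For (c), suppose that the first successful attempt is $\beta$, with value $m$. Some $(\varphi,\sigma)\in G$ records the value $v$ of the call and forces this. We may assume that it also decides $K_{\beta}$, the values claimed by its members, and a zero on $P_{<\beta}$ with least first coordinate. This information amounts to a set of $L$-sentences, possibly infinite, that implies $\rho_{\xi}(Z)=m$. Each of these sentences holds in a normal realisation, since otherwise we could record its negation, contrary to (b). Worlds extend $\rho_{\xi}$, so $v=m$.

For (d), let $(\varphi,\sigma)$ record the relevant facts, with values $v$ and $v'$, and force the hypotheses, with a countable set $E$ witnessing $\lev(z)\leq\lambda$. In a normal realisation, with generic $H$ containing $(\sigma^{*},\tau)$, put $Z=Z_{c}^{H}$ and $Z'=Z_{c'}^{g^{*}H}$. If some $q$ forced $Z(m,f)\neq Z'(m,f)$, we could introduce $y$ for $f$ and record
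\[
(\sigma',\ c*(m,y)\dn k)\quad\text{and}\quad(g\sigma',\ c'*(m,g\cdot y)\dn k')\qquad\text{with }k\neq k'.
\]
This forces the two tables to differ. Hence $Z=Z'$.

Next, suppose that $\lev(Z)>\lambda$ is possible. Then some $q$ forces that a flip $h$ changes $Z_{c}$, where each bit of $h$ has rank at least $\lambda$ and has an index outside $E\cup S\cup\ind(\varphi,\sigma)$ in its support. Put these indices into $F$ and record the change as above, with $c$ and $h$ in place of $c'$ and $g$. This contradicts the choice of $E$. So $\lev(Z)\leq\lambda$, and $v=t^{H}(Z)=t'^{H}(Z)=t'^{g^{*}H}(Z)=v'$.

For (e), $Y$ is invariant under flips in a realisation. Different values therefore yield a difference between the queries, which can be recorded. A difference between a query and $\dot x$ can be recorded in the same way. The final claim follows from (S3).
\end{proof}

We can now define claims. A world symbol $t$ \emph{suggests $m$ for $Z$ at $\lambda$} if $Z\res P$ is the table of a $\zeta$-call with value $m$ of some $t'\equiv_{\lambda+1}t$, active at some $gG$ where all bits of $g$ have rank above $\lambda$. By (d), there is at most one such $m$ when $\lev(Z\res P)\leq\lambda$.

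\smallskip

Each copy is given a \emph{threshold} $\theta\leq\gamma$. It \emph{claims $Z$ with value $m$} if $\lambda=\lev(Z\res P)$ is below $\theta$ and $t_{0}$ suggests $m$ for $Z$ at $\lambda$. This gives (B1) and (B2), where a pair $(z,m)$ is named by a node and a flip.

\subsection{The recursion}\label{rec}
There are two kinds of problem that may need attention.

\begin{defi}\label{trig}
Let $\varphi\in\QQ_{\xi}(\gamma,R)$ contain $(\sigma,c\dn v)$, where $\sigma$ assigns every bit symbol of $\varphi$.
\begin{itemize}
\item The tuple $(\gamma,\varphi,\sigma,c)$ is a \emph{$Y$-trigger} for a real $x\in V\setminus D_{\xi}$ if $c$ is a $Y$-call and `the query of $c$ is $x$' holds in every realisation.
\item For a $\zeta$-call $c$, an \emph{$\eta$-splitting} is an extension of $\varphi$ in $\QQ_{\xi}(\gamma,R)$ that contains facts
\begin{equation}\label{split}
(\sigma'\cup\{i\mapsto0\},\ c*(m,y)\dn k),\quad(\sigma'\cup\{i\mapsto1\},\ c*(m,\{i\}\cdot y)\dn k').
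\end{equation}
Here $k\neq k'$, $\sigma'\leq\sigma$, and $i$ is a bit symbol of rank $\eta$ not assigned by $\sigma'$.
\item For $\eta<\gamma$, the tuple is an \emph{$\eta$-trigger} if $c$ is a $\zeta$-call without an $\eta$-splitting, and $(\varphi,\sigma)$ forces that $\rho_{\xi}$ is undefined on the table of $c$.
\end{itemize}
\end{defi}
By conjugacy, the existence of triggers does not depend on $R$.

\begin{lemma}\label{Yok}
Suppose that there is no $Y$-trigger at time $\xi$, and add any set of copies by a finite support product. Every query of these copies that lies in $V$ is in $D_{\xi}$. Moreover, $Y_{\xi}$ and the $Y$-calls of these copies, at all flips, define a function.
\end{lemma}
\begin{proof}
A query in $V\setminus D_{\xi}$ yields a $Y$-trigger by Lemma \ref{gen}(e). A query shared by two copies lies in $V[G_{\xi}]$ by mutual genericity, and hence in the domain of $Y_{\xi}$. Now apply Lemma \ref{gen}(e) again.
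\end{proof}

The \emph{birth} of a trigger at time $\xi$ is the least $\beta\leq\xi$ such that its indices lie in $X_{\beta}$, its settled indices lie in $R_{<\beta}$, and its sentences lie in $\bigcup_{\delta<\beta}L_{\delta}$. Triggers are finite, so the birth is $0$ or a successor. Two triggers, possibly at different times, have the same \emph{shape} if they have the same birth $\beta$, the same kind and parameters $\eta$ and $\gamma$, and a permutation fixing $R_{<\beta}$ pointwise carries one to the other. We require this permutation to preserve which of their indices lie in the respective reservoirs.

\smallskip

There are countably many possible shapes with birth $\beta$, and we enumerate them at time $\beta$. We start with the empty base. At time $\xi$, we proceed as follows, with $R=R_{\xi}$.
\begin{enumerate}
\item If there is a $Y$-trigger, we \emph{fire} one, say for $x$. We add $x$ to $D_{\xi}$, with the code of the sequence $\ell(\xi)$ below as its value.
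\item Otherwise, let $\eta$ be least such that there is an $\eta$-trigger, and \emph{fire} one. Then $\xi$ becomes a stage, whose copies have type $(\eta,R_{\xi})$ and threshold $\eta$.
\item If there is no trigger, we \emph{stop}.
\end{enumerate}
Suppose that the trigger fired at $\xi$ has the $n$-th shape of its birth. We put $\ell(\xi)=\langle n\rangle$ if the birth is $0$, and $\ell(\xi)=\ell(\beta)*\langle n\rangle$ if the birth is $\beta+1$.

\smallskip

At limit times we take unions. On reals outside $V$, the function $Y_{\xi}$ follows the $Y$-calls of the copies at all flips, and is $0$ elsewhere. Lemma \ref{Yok} yields (B3), except for injectivity, which follows from Lemma \ref{once} and is not used before then. Property (B4) holds by induction, because the base is defined from the sorts, blocks, thresholds, and values on $D_{\xi}$ alone.

\section{Numerical choice and the uncountability of the reals}\label{ver}
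We show in Section \ref{amalg} that copies can be made true simultaneously up to their thresholds. We prove in Section \ref{term} that the recursion stops, and we derive Theorem \ref{main}.

\subsection{Amalgamating copies}\label{amalg}
Suppose that at time $\xi$ there is no $Y$-trigger and no $\eta$-trigger with $\eta<\theta$, where $\theta\leq\alpha$. The \emph{trial system with threshold $\theta$} adds to the base the spare bits and a \emph{trial copy} for each label $(\gamma,r,\nu)$. Here $\theta\leq\gamma\leq\alpha$, the sequence $r\in V$ enumerates a reservoir $R$ injectively, and $\nu$ is an index of sort $-1$. This copy has type $(\gamma,R)$ and threshold $\theta$.

\smallskip

Let $Y$ be the function from Lemma \ref{Yok}, extended by $0$. We obtain a system with $S=R_{<\xi}$, where (S2) follows from Lemma \ref{amal} as in Remark \ref{restrict}. A \emph{family} consists of all copies of one stage, or of all trial copies with the same $\gamma$ and $r$.

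\begin{lemma}\label{many}
Consider a family created at time $\delta\leq\xi$ with threshold $\theta'$. If $\lev(Z)<\theta'$ and uncountably many members of the family claim $Z$, then $\rho_{\delta}(Z)$ is defined.
\end{lemma}
\begin{proof}
Let $q$ force that $\dot Z$ is a counterexample, of level $\eta$ as witnessed by $E$. Extend $q$ to force that a specific member $w$ claims $\dot Z$, through the call $c$ and the flip $g$, where the label of $w$ has an index outside $E$. The bits of $g$ have rank above $\lev(Z\res P_{<\delta})$, so $\rho_{\delta}$ is also undefined on $Z$ at $gG$.

Let $(\varphi,\sigma)$ be the part of $gq$ that concerns $w$ and $\PP_{\delta}$. It forces that $\rho_{\delta}$ is undefined on the table of $c$. After strengthening $q$, it has the form required in Definition \ref{trig}. There was no $\eta$-trigger at time $\delta$, so there is a splitting as in \eqref{split}.

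Choose $G\ni q$ that contains this splitting at $w$, with $\sigma'\cup\{i\mapsto0\}$ in $gG$. Then $\{i\}G$ also contains $q$. For $f=y^{gG}$, we obtain $\dot Z^{G}(m,f)=k$ and $\dot Z^{\{i\}G}(m,f)=k'$. But the bit $i$ of $w$ has rank $\eta$ and its support is not contained in $E$, a contradiction.
\end{proof}

Next, we define worlds. In each of the following two lists, the first applicable clause gives the value. The \emph{ambient world} $a$ maps $Z$ to:
\[
\rho_{\xi}(Z);\quad\text{the least value claimed by a trial copy};\quad\text{the least valid number}.
\]
Let $w$ be a copy created at time $\delta\leq\xi$ with threshold $\theta_{w}$, and let $t$ be one of its world symbols. Then $t^{w}$ maps $Z$ to:
\begin{gather*}
a(Z)\ \text{ if }\lev(Z)<\theta_{w};\qquad\rho_{\delta}(Z);\\
\text{the value that $t$ suggests at }\lev(Z);\qquad\text{the least valid number}.
\end{gather*}
These names are stratified, $t^{w}$ extends $\rho_{\delta}$, and $t^{w}\equiv_{\theta_{w}}a$.

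\smallskip

The definitions of $Y$, $a$, and $t^{w}$ respect three kinds of \emph{symmetry} of the cube: permutations that map each settled block onto itself, exchanges of two trial copies in one family, and flips of spare bits.

\begin{lemma}\label{alive}
Let $w$ be a trial copy, or a copy of the base whose label is free at time $\xi$. All active facts of $w$ are true when each world symbol $t$ is read as $t^{w}$. In the second case, $\rho_{\xi}$ is defined on the argument of every active $\zeta$-call of $w$.
\end{lemma}
\begin{proof}
Let $w$ be created at time $\delta$. Facts about points and facts $t\equiv_{\eta}t'$ are true by definition. Facts $\psi(Z_{c})$ follow from Lemma \ref{gen}(b) once the runs are part of the computations, and for this we use Lemma \ref{follow}.

Let $c$ be an active $\zeta$-call of $t$ with value $v$ that occurs in the computation for $t^{w}$, and whose argument $Z$ extends its table. We need $t^{w}(Z)=v$. If $\rho_{\delta}(Z)$ is defined, this follows from Lemma \ref{gen}(c). If it is undefined and $\lev(Z)\geq\theta_{w}$, then $t$ suggests $v$. In the remaining case,
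\begin{equation}\label{hard}
\rho_{\delta}(Z)\text{ is undefined},\quad\lev(Z)<\theta_{w},\quad w\text{ claims $Z$ with value }v,
\end{equation}
and we must show that $a(Z)=v$.

\smallskip

First of all, let $w$ be a trial copy. Suppose that $q$ forces another trial copy $w'$ to claim $Z$. Exchange $w'$ with any member of its family that differs from $w$ and is not used by $q$. This fixes the name of $Z$ and maps $q$ to a compatible condition. By density, uncountably many members of that family claim $Z$, contrary to \eqref{hard} and Lemma \ref{many}. So $w$ is the only trial copy that claims $Z$, and $a(Z)=v$.

\smallskip

Secondly, let $w$ be a free index of sort $\delta<\xi$. Put $A=\{w\}\cup\ind(c)$, and note that all other members of $A$ have sort below $\delta$. Without assuming \eqref{hard}, we show:
\begin{equation}\label{star}
K_{\xi}(Z)\subseteq A,\ \text{ and for $\delta<\beta\leq\xi$, if $K_{\beta}(Z)$ is finite then }K_{\beta}(Z)\subseteq A.
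\end{equation}
Suppose that $q$ forces a copy $w'\notin A\cup R_{\leq\delta}$ of the base to claim $Z$. Choose a permutation $\pi$ that preserves the settled blocks and fixes $A\cup R_{\leq\delta}$ pointwise. Let it move $w'$, and all remaining indices in the base part and spare bits of $q$, to unused places.

A copy of the base used by $q$ is either moved to an unused factor, or has its label in $A\cup R_{\leq\delta}$. In the latter case its sort is at most $\delta$, so Lemma \ref{amal} applies to it. After exchanging trial copies, the image of $q$ is therefore compatible with $q$. The name of $Z$ is fixed, so this image forces that $\pi w'$ claims $Z$. By density, if $w'$ is settled then infinitely many copies of its sort and block claim $Z$, and if $w'$ is free then uncountably many copies of its sort do. This proves \eqref{star}.

Since $Z\res P_{w}$ has a zero, attempt $\xi$ succeeds by \eqref{star}. So $\rho_{\xi}(Z)$ is defined. Now assume \eqref{hard}, so that the first successful attempt $\beta$ exceeds $\delta$. By Lemma \ref{many}, only countably many copies of sort $\delta$ claim $Z$. Hence $w\in K_{\beta}(Z)$, and by \eqref{star} it is the only member of largest sort. Thus $a(Z)=\rho_{\xi}(Z)=v$.
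\end{proof}

\subsection{Termination}\label{term}
The next lemma shows that firing a trigger solves the associated problem for good.

\begin{lemma}\label{once}
Triggers fired at different times have different shapes.
\end{lemma}
\begin{proof}
Suppose that the same shape is fired at $\delta<\xi$. Let $(\gamma,\varphi,\sigma,c)$ be the trigger fired at $\xi$, and put $R=R_{\xi}\cap X_{\delta}$. Each index of $\varphi$ is settled at time $\delta$ or free at time $\xi$. Some permutation in $\Gamma_{R_{<\delta}}$ carries $R_{\delta}$ onto $R$ and the earlier trigger to this one. So $(\gamma,\varphi,\sigma,c)$ is also a trigger at time $\delta$, for the reservoir $R$.

For $Y$-triggers, a realisation at time $\xi$ is a realisation at time $\delta$ by Remark \ref{restrict}. Both triggers therefore concern the same real. This real is in $D_{\delta+1}$, a contradiction.

For $\eta$-triggers, we construct an $\eta$-splitting at time $\delta$, which is again a contradiction.

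\smallskip

\emph{Step 1: the diagram is available to the copies of stage $\delta$.}
Let $\bar u$ list the indices of $\varphi$ that lie in $R$. Replace each symbol of $\varphi$ with arguments $u$ by a new symbol, other than $t_{0}$, with arguments $\bar u*u$. Add $t\equiv_{\eta}t_{0}$ for each new world symbol $t$ and for $t_{0}$, and call the result $\varphi^{+}$. We claim that $\varphi^{+}\in\QQ_{\delta}(\eta,R_{\delta})$.

Take the trial system at time $\delta$ with threshold $\eta$. Let $w=(\gamma,r,\nu)$, where $r$ enumerates $R$ and $\nu\notin\ind(\varphi)$. Put $S=R_{<\delta}\cup(R\setminus\bar u)\cup\{\nu\}$, and let $\tau$ put $\varphi$ into the generic of $w$. Interpret $t_{0}$ by $a$, and the new symbols by the corresponding points, bits, and worlds of $w$. By Lemma \ref{alive}, this realises $\varphi^{+}$.

\smallskip

\emph{Step 2: two realisations with different arguments.}
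Take the trial system at time $\xi$ with threshold $\eta$. Let $w_{0}=(\gamma,r,\nu)$, where $r$ enumerates $R_{\xi}$ and $\nu\notin\ind(\varphi)$. Let $w_{1}\notin R_{\leq\xi}$ be a copy of stage $\delta$. Let $\tau$ put $\varphi$ into the generic of $w_{0}$ and $\varphi^{+}$ into the generic of $w_{1}$.

View this system at time $\delta$, as in Remark \ref{restrict}. Add to $S$ the set $R\cup\{\nu\}$ and the partners of $w_{1}$ and of $R_{\xi}\setminus X_{\delta}$, arranging that these partners avoid $\ind(\varphi)$. By Lemma \ref{alive}, each $w_{n}$ realises $\varphi$ at time $\delta$. We write $y^{n}$, $t^{n}$, and $j^{n}$ for its interpretations of the symbols, and $Z^{n}$ for its argument at $c$.

Both copies have threshold $\eta$, so $t^{0}\equiv_{\eta}a\equiv_{\eta}t^{1}$ for each $t$. Below $\tau$ and both readings of $\sigma$, the value $\rho_{\xi}(Z^{0})$ is undefined, since we have a trigger at time $\xi$. On the other hand, $\rho_{\xi}(Z^{1})$ is defined by Lemma \ref{alive}. Hence $Z^{0}\neq Z^{1}$.

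\smallskip

\emph{Step 3: merging the realisations.}
Add one bit $i$ of rank $\eta$ with empty support. When $i$ has value $n$, let $y$ denote $y^{n}$ and let $t$ denote $t^{n}$. The merged worlds extend $\rho_{\delta}$, and they are stratified because $t^{0}\equiv_{\eta}t^{1}$. Let each bit symbol $j$ denote $\{j^{0},j^{1}\}$.

We must check that the terms $g\cdot y$ keep their meaning. Clearly $y^{1}$ does not depend on the bits of $w_{0}$. Let $u$ be the arguments of $y$. The set of bits on which $y^{0}$ depends is countable, and it is invariant under all permutations of $X_{\xi}$ that fix $R_{\leq\xi}\cup\{\nu\}\cup u$ pointwise. The bits of $w_{1}$ have uncountable orbits under this group, so $y^{0}$ does not depend on them.

We thus have a realisation of $\varphi$ at time $\delta$, which we make normal. Some $q\leq(\sigma^{*},\tau)$ forces $Z^{0}(m,f)=k\neq k'=Z^{1}(m,f)$, where $q$ and the name $f$ do not involve $i$. Lemma \ref{record}, applied to $q\cup\{i\mapsto0\}$ and its flip at $i$, yields the splitting \eqref{split}.
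\end{proof}

We can now prove our main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{once} and induction, $\ell(\xi)$ determines the birth and the shape of the trigger fired at $\xi$, and hence determines $\xi$. So $\ell$ is an injection into $\N^{<\N}$. Therefore the recursion stops at some $\xi<\omega_{1}$, and $Y_{\xi}$ is injective on $D_{\xi}$.

There are no triggers at time $\xi$, so we may form the trial system with threshold $\alpha$. Its cube is equivalent to $\CC$. Let $(x_{i})_{i\in\N}$ be the output of the algorithm for $(Y,a)$. The name of this sequence is fixed by all symmetries. Any two conditions become compatible after a symmetry is applied to one of them: move its copies to unused factors and flip spare bits as needed. Hence the output lies in $V$.

Let $w$ be a trial copy. Since $t_{0}^{w}\equiv_{\alpha}a$, Lemma \ref{top} shows that these two worlds yield the same computation. By Lemma \ref{alive}, the run of $t_{0}$ in $w$ is part of it. This run contains the root, and so it contains $Y$-calls with the queries $x_{i}$. By Lemma \ref{Yok}, every $x_{i}$ lies in $D_{\xi}$, where $Y$ is injective.
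\end{proof}

\section{Numerical choice and the Suslin functional}
We finish with the positive result. Numerical choice can read off a \emph{unique} witness bit by bit, and the Suslin functional allows us to make witnesses unique.

\begin{proof}[Proof of Theorem \ref{suslin}]
View $Y$ as a predicate on pairs of a real and a number. The model $L[Y]$ satisfies $\ZFC$ and contains the restriction of $Y$ to its reals. It therefore contains a solution of $A$, which is a true solution by absoluteness.

Let $T_{0}$ be the theory consisting of $\ZFC$ without the power set axiom, in the language with the predicate $Y$, together with `$V=L[Y]$', `$Y$ is a total function on the reals', and $(\exists x)A(Y,x)$. Let $L_{\beta}[Y]$ be the least level that satisfies $T_{0}$. A transitive collapse fixes reals and hence respects $Y$. By condensation, $L_{\beta}[Y]$ is therefore pointwise definable.

Let $T$ be $T_{0}$ together with `no level satisfies $T_{0}$'. The theory $z\in2^{\N}$ of $L_{\beta}[Y]$ is the only complete consistent extension of $T$ whose model of definable elements is well-founded and interprets the predicate by the true $Y$. This property of $z$ is decidable from $Y$ and $\Su$. Put $Z(n,m,f)=0$ if $f$ has this property and $f(n)=m$, and $Z(n,m,f)=1$ otherwise. Every partial $\NCC$-realiser satisfies $\zeta(Z)=z$. The least solution in the canonical well-ordering of $L_{\beta}[Y]$ can be read off from $z$.
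\end{proof}

\begin{rem}
The proof of Theorem \ref{main} uses that $\exists^{2}$ is Borel in Lemmas \ref{bound} and \ref{gen}(a). For the Suslin functional, a generic limit of finite pieces of true computations may declare an ill-founded tree to be well-founded. Theorem \ref{suslin} shows that this obstacle cannot be avoided.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BJZ} B.~Balcar, T.~Jech, and J.~Zapletal, \emph{Semi-Cohen Boolean algebras}, Ann. Pure Appl. Logic 87 (1997).
\bibitem{keisQ} H.~J.~Keisler, \emph{Logic with the quantifier ``there exist uncountably many''}, Ann. Math. Logic 1 (1970).
\bibitem{keisF} H.~J.~Keisler, \emph{Forcing and the omitting types theorem}, in: Studies in Model Theory, MAA, 1973.
\bibitem{kleene} S.~C.~Kleene, \emph{Recursive functionals and quantifiers of finite types I}, Trans. Amer. Math. Soc. 91 (1959).
\bibitem{kop} S.~Koppelberg, \emph{Characterizations of Cohen algebras}, Ann. New York Acad. Sci. 704 (1993).
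\bibitem{LZ} P.~Larson and J.~Zapletal, \emph{Geometric Set Theory}, Amer. Math. Soc., 2020.
\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-Order Computability}, Springer, 2015.
\bibitem{ind} D.~Normann, \emph{Computability and non-monotone induction}, arXiv:2006.03389.
\bibitem{unc} D.~Normann and S.~Sanders, \emph{On the mathematical and foundational significance of the uncountable}, arXiv:1711.08939.
\bibitem{AC} D.~Normann and S.~Sanders, \emph{The Axiom of Choice in computability theory and Reverse Mathematics, with a cameo for the Continuum Hypothesis}, arXiv:2006.01614.
\bibitem{nin} D.~Normann and S.~Sanders, \emph{On the uncountability of $\mathbb R$}, arXiv:2007.07560.
\bibitem{NS26} D.~Normann and S.~Sanders, \emph{The uncountability of the reals and the Axiom of Choice}, arXiv:2602.05558.
\end{thebibliography}
\end{document}
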